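\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={16cm,24cm}]{geometry}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{ex}[df]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[df]{Lemma}
\newtheorem{prop}[df]{Proposition}
\newtheorem{thm}[df]{Theorem}
\newtheorem{cor}[df]{Corollary}

\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ED}{\mathfrak E_D}
\newcommand{\EV}{\mathfrak E^\vee_{D^\vee}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\LARGE Orbits of automorphism groups of Gizatullin surfaces:\\[4pt] a short proof of Kovalenko's theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
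\end{center}

\vspace{10pt}

{\small\noindent ABSTRACT. We give a short, self-contained proof of Kovalenko's theorem on invariant subsets of smooth Gizatullin surfaces with a distinguished and rigid extended divisor. It rests on the zero locus of one vector field and on one degree reduction. The proof determines the big orbit of the automorphism group exactly, for all surfaces of this class. It also shows that one assertion of the theorem needs a correction, which we supply.\par}

\tableofcontents

\section{Introduction}

The ground field is $\CC$. The arguments apply without change over any algebraically closed field of characteristic zero.

A \emph{Gizatullin surface} is a normal affine surface $V$ which can be completed by a chain of smooth rational curves. If $V \not\cong \A^1 \times \CC^*$, then $\Aut(V)$ has an orbit $O$ with finite complement, the \emph{big orbit}. Gizatullin \cite{Gi} conjectured that $O = V$ for smooth $V$ in characteristic zero. In positive characteristic this fails by \cite{DG1}. Kovalenko \cite{Ko1} disproved the conjecture, and he reports that Danilov had earlier, unpublished counter-examples. The main result of \cite{Ko1}, Theorem 3.11, exhibits finite invariant subsets on a class of smooth Gizatullin surfaces and gives the orbit decomposition in a special case. A wider class, which we do not consider, is treated in \cite{Ko2}.

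The invariant subsets consist of points where a \emph{feather} $F$, a component of the degenerate fiber of an $\A^1$-fibration, meets the \emph{matching feather} $F^\vee$ of a second fibration. The proof in \cite{Ko1} factors an automorphism into fibered modifications and reversions by a theorem of Blanc and Dubouloz (\cite{BD}, Theorem 3.0.2). It then follows the points $F \cap F^\vee$ through all intermediate completions. This requires recursively built coordinates in which $F^\vee$ is visible, and power series expansions of the lifted maps.

Our aim is to prove the theorem without these tools. We keep one completion and its reversion fixed. Each of them carries a group of triangular automorphisms of $V$, say $U$ and $U^\vee$. There are two steps.
\begin{itemize}
\item[(a)] The group $U$ fixes every point of a non-exceptional feather (Lemma \ref{Triangular}). Hence we never need to know where $F^\vee$ crosses $F$.
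\item[(b)] A curve $L$ closes both boundary chains to a cycle. Using $U$ and $U^\vee$, make the degree on $L$ of a given $\A^1$-fibration as small as possible. The result is one of the two fibrations we started with (Proposition \ref{Reduction}).
\end{itemize}
Only standard facts on ruled surfaces are quoted. We obtain more than the original statement, namely the set $V \setminus O$ itself. This settles the case of the intersection points of non-matching feathers, left open in \cite{Ko1}, Remark 3.15.

One assertion has to be amended. Part (2) of Theorem 3.11 in \cite{Ko1} says that certain feathers $F$ lie in $O$. For those which are exceptional only after reversion, this is false in general (Example \ref{Counterexample}). What holds, and what the argument in \cite{Ko1} gives, is $F^\vee \subseteq O$. We prove parts (1), (3) and (4) as stated and part (2) in this corrected form (Theorem \ref{Main}), and we determine exactly when $F \subseteq O$ (Proposition \ref{Crossing}).

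Several ingredients go back to earlier work. Lemma \ref{Matching} is an easy case of the Matching Principle of Flenner, Kaliman and Zaidenberg, and we prove it with their correspondence fibration (\cite{FKZ3}, \S 3.3). Step (a) is an infinitesimal counterpart of \cite{Ko1}, Lemma 3.12, where the role of exceptional components was found. That $V$ has at most two classes of $\A^1$-fibrations under the full group $\Aut(V)$ is known from \cite{FKZ2}, \S 5; see also \cite{DG2}. Searching the boundary for a $(-1)$-curve and lowering a degree by a triangular map are familiar from proofs of Jung's theorem and its relatives (\cite{La}, \cite{ML}, \cite{BD}, \cite{Pa}). Blowing up the nodes of an anticanonical cycle is a standard device as well (\cite{GHK}).

Section 2 describes the surfaces and their reversion. Section 3 contains steps (a) and (b) and the main theorem. Section 4 discusses the correction and is not needed for the proof.

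\section{Preliminaries}

\subsection{$\PP^1$-fibrations and Gizatullin surfaces}

We use the following facts on smooth rational projective surfaces (see \cite{Mi}). A smooth rational curve of self-intersection $0$ is a fiber of a $\PP^1$-fibration. The support of any fiber is a tree of smooth rational curves with simple normal crossings, and every proper subset of its components is negative definite. Contracting a $(-1)$-curve in a fiber gives a $\PP^1$-fibration again.

\begin{lemma}\label{Fiber}
Let $\Phi$ be a reducible fiber and $\Sigma$ a section of a $\PP^1$-fibration. Then $\Phi$ contains a $(-1)$-curve which misses $\Sigma$ and meets at most two other components of $\Phi$.
\end{lemma}

\begin{proof}
Since $K \cdot \Phi = -2$, adjunction shows that the multiplicities of the $(-1)$-curves in $\Phi$ add up to at least $2$. So $\Sigma$ misses one of them. Contracting it cannot create a triple point.
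\end{proof}

Let $V = X \setminus D$ be a smooth affine surface with a \emph{standard completion} $(X,D)$. Thus $X$ is smooth and projective, and $D = C_0 + \dots + C_n$ is a chain of smooth rational curves with self-intersections $[[0,0,w_2,\dots,w_n]]$, where $w_i \le -2$. The pencils $|C_1|$ and $|C_0|$ define a birational morphism
$$(x,y)\colon X \to \PP^1 \times \PP^1, \qquad C_0 = \{y = \infty\}, \quad C_1 = \{x = \infty\},$$
which is an isomorphism outside the fiber $y^{-1}(0) \supseteq C_2 \cup \dots \cup C_n$ (\cite{FKZ1}, Lemma 2.19). The other components of this fiber are the \emph{feathers}. Every complete curve meets $D$, because $V$ is affine. Hence the feathers are pairwise disjoint, and each meets $D$ transversally in one point of one component, to which it is \emph{attached}. We use the same letter for a curve, its proper transforms and its trace on $V$.

A component $C_i$ is \emph{inner}, or a \emph{$*$-component}, if $X \to \PP^1 \times \PP^1$ creates it by blowing up a node of the boundary chain (\cite{FKZ3}, \S 3.2). Throughout we make the hypothesis of \cite{Ko1}:
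\begin{equation*}
n \ge 4, \quad C_3, \dots, C_{n-1} \text{ are inner, and no feather is attached to } C_2 \text{ or } C_n. \tag{$*$}
\end{equation*}

\subsection{Coordinates}

No point of a feather is blown up in $X \to \PP^1 \times \PP^1$. Otherwise the last such blowup would create the component to which the feather is attached. That component would not be inner, contrary to $(*)$. So the feathers are $(-1)$-curves. Contracting them gives a toric surface $T$. It arises from $\PP^1 \times \PP^1$ by blowing up one point, which we take to be $(0,0)$ and which yields $C_n$, and then nodes of the fiber $y^{-1}(0)$. There is at least one feather, since $w_i \le -2$ for all $i$.

For $2 \le i \le n$ put
$$a_i = \ord_{C_i}(x), \qquad b_i = \ord_{C_i}(y/x), \qquad m_i = a_i + b_i.$$
The pairs $(a_i,b_i)$ of $C_2$ and $C_n$ are $(0,1)$ and $(1,0)$. Blowing up a node creates a curve whose pair is the sum of the two adjacent pairs. In particular $a_i, b_i \ge 1$ for $3 \le i \le n-1$. By induction on the blowups, $a_{i+1}b_i - a_ib_{i+1} = 1$, and $C_i \cap C_{i+1}$ is the origin of a chart $\A^2 \subseteq T$ with coordinates $(z,t)$ such that $C_i = \{t = 0\}$ and
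\begin{equation}\label{Chart}
x = z^{a_{i+1}}t^{a_i}, \quad y/x = z^{b_{i+1}}t^{b_i}, \qquad \text{that is,} \qquad z = x^{m_i}y^{-a_i}, \quad t = x^{-m_{i+1}}y^{a_{i+1}}.
\end{equation}
Let $A_i \subseteq \CC^*$ be the set of $z$-coordinates of the points of $C_i$ blown up by $X \to T$, with $A_2 = A_n = \emptyset$. We write $F_{i,\alpha}$ for the feather over $\alpha \in A_i$.

Let $L$ be the proper transform of $\{x = 0\}$. It joins $C_n$ to $C_0$, so $D + L$ is a cycle. For a component $C$ of the cycle, $C^\circ \cong \CC^*$ denotes $C$ without its two nodes. On $V$ we have $\{y \ne 0\} = \A^1 \times \CC^*$ and
\begin{equation}\label{Divisors}
\dv(x) = L + \sum a_i F_{i,\alpha}, \qquad \dv(y) = \sum m_i F_{i,\alpha}, \qquad 0 < a_i < m_i.
\end{equation}

\subsection{Reversion and the Matching Principle}

Blowing up the left node of a $0$-curve in a chain and contracting that curve turns the weights $[[p,0,q]]$ into $[[p-1,0,q+1]]$. By repeating this, we move the two zeros of $D$ to the right. Put $i^\vee = n+2-i$. We obtain completions $W_2 = X, W_3, \dots, W_{n+1}$ of $V$, where $W_i$ has the boundary
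$$C^\vee_n + \dots + C^\vee_{i^\vee} + C_{i-1} + C_i + \dots + C_n \quad \text{of type} \quad [[w_2, \dots, w_{i-1}, 0, 0, w_i, \dots, w_n]].$$
The last one, with $C_0^\vee = C_n$, is the \emph{reversed} standard completion $(X^\vee, D^\vee)$. Reversing it retraces these steps and gives back $(X,D)$. The curve $L$ closes each of these boundaries to a cycle, and by construction
\begin{equation}\label{Opens}
\begin{aligned}
W_i \setminus (C^\vee_n \cup \dots \cup C^\vee_{i^\vee}) &= X \setminus (C_0 \cup \dots \cup C_{i-2}),\\
W_i \setminus (C_{i-1} \cup \dots \cup C_n) &= X^\vee \setminus (C^\vee_0 \cup \dots \cup C^\vee_{i^\vee-1}).
\end{aligned}
\end{equation}

For $2 \le i \le n$ let $\psi_i\colon W_i \to \PP^1$ be the $\PP^1$-fibration with $\psi_i^{-1}(\infty) = C_{i-1}$. The curves $C_i$ and $C^\vee_{i^\vee}$ are sections. The rest of the cycle is connected and misses $C_{i-1}$, so it lies in one fiber, which we take to be $\psi_i^{-1}(0)$. For $i < n$ we scale $\psi_i$ so that it restricts to $z$ on $C_i$.

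\begin{lemma}\label{Matching}
\begin{itemize}
\item[(1)] For $\alpha \in A_i$ we have $\psi_i^{-1}(\alpha) = F_{i,\alpha} + F^\vee_{i,\alpha}$, where $F^\vee_{i,\alpha}$ is a feather of $X^\vee$ attached to $C^\vee_{i^\vee}$. The two curves meet in a single point $p_{i,\alpha} \in V$. Every feather of $X^\vee$ arises in this way.
\item[(2)] $(X^\vee, D^\vee)$ satisfies $(*)$, with the same curve $L$. The pair of $C^\vee_{i^\vee}$ is $(b_i,a_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The feathers attached to $C_i$ are the complete curves which meet $D$ only in $C_i^\circ$. Indeed, such a curve misses $C_0$, so $y$ is constant on it, and conversely a feather misses the section $L$. The same holds on $X^\vee$, and by \eqref{Opens} both conditions can be tested on $W_i$. There a feather attached to $C_i$ or to $C^\vee_{i^\vee}$ misses $C_{i-1}$ and one of the two sections. So it lies in a reducible fiber of $\psi_i$ over $\CC^*$. Conversely, each component of such a fiber meets the boundary, hence one of the two sections. Thus the fiber consists of two $(-1)$-curves meeting in one point, one feather of each kind.

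(2) Contract the feathers of $X^\vee$. By (1), the chain $C_2^\vee + \dots + C_n^\vee$ now has the self-intersections of $C_n + \dots + C_2$ on $T$. So the mirror images of the contractions on $T$ reduce it to $C_2^\vee + C_n^\vee$. Contracting $C_n^\vee$, we reach a $\PP^1$-bundle with the disjoint sections $C_1^\vee$ and $L$. Since $(C_1^\vee)^2 = 0$, this is $\PP^1 \times \PP^1$, and we can choose its coordinates $(x^\vee, y^\vee)$ so that $L = \{x^\vee = 0\}$. Taking the mirror image exchanges $(0,1)$ and $(1,0)$, and hence the entries of all pairs.
\end{proof}

The curves $F_{i,\alpha}$ and $F^\vee_{i,\alpha}$ are called \emph{matching feathers}. By (2), whatever we prove for $X$ also holds for $X^\vee$.

The reversion is composed of blowups of nodes of the cycle and of their inverses, and blowups of distinct nodes commute. Hence there is a completion $(Y,\Delta)$ of $V$ which arises from both $X$ and $X^\vee$ by successively blowing up nodes of the cycle. We call it a \emph{common model}. Here $\Delta$ is a chain and $\Delta + L$ is a cycle, and blowing up a node of $\Delta + L$ gives another common model. On $Y$, the fibers $\{y = \infty\}$ and $\{y^\vee = \infty\}$ are subchains of $\Delta$ containing its left and its right end, respectively.

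\begin{lemma}\label{NoCommonCurve}
There is no curve in $V$ on which both $y$ and $y^\vee$ are constant.
\end{lemma}

\begin{proof}
If the two subchains were disjoint, then $\{y^\vee = \infty\}$ would lie in a fiber of $y$ over $\A^1$. That fiber meets $V$, so $\{y^\vee = \infty\}$ would be negative definite, which is absurd. Hence the two subchains cover $\Delta$, and the closure of every curve in $V$ meets one of them.
\end{proof}

\section{The action of the automorphism group}

\subsection{Triangular automorphisms and $\A^1$-fibrations}

\begin{lemma}\label{Triangular}
The maps $(x,y) \mapsto (x + yP(y), y)$, $P \in \CC[y]$, form a subgroup $U$ of $\Aut(V)$. Its orbits are the lines $\{y = c\}$ with $c \ne 0$, the feathers $F_{i,\alpha}$ with $b_i = 1$, and the single points of the feathers $F_{i,\alpha}$ with $b_i \ge 2$.
\end{lemma}

\begin{proof}
By \eqref{Chart}, the vector field $\partial = y\,\partial_x = (y/x) \cdot x\partial_x$ equals
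$$\partial = z^{b_{i+1}}t^{b_i}\,(m_i z\,\partial_z - m_{i+1}t\,\partial_t).$$
Near $F_{i,\alpha}$, the surface $V$ has the coordinates $s = (z-\alpha)/t$ and $t$, with $F_{i,\alpha} = \{t = 0\}$. We get
$$\partial s = z^{b_{i+1}}t^{b_i-1}(m_iz + m_{i+1}st), \qquad \partial t = -m_{i+1}z^{b_{i+1}}t^{b_i+1}.$$
So $\partial$ is regular on $V$. Along $F_{i,\alpha}$ it vanishes if $b_i \ge 2$, and it is a non-zero constant multiple of $\partial_s$ if $b_i = 1$. The derivations $P(y)\partial$ are locally nilpotent on $\CC[V] \subseteq \CC[x,y^{\pm 1}]$, and their exponentials are the given maps.
\end{proof}

Let $U^\vee$ be the corresponding group for $X^\vee$, and let $N = \langle U, U^\vee \rangle$. The next statement is the main step.

\begin{prop}\label{Reduction}
Let $f\colon V \to \A^1$ be a morphism with general fiber $\Gamma \cong \A^1$. Then there is $g \in N$ such that $f \circ g$ is an affine function of $y$ or of $y^\vee$.
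\end{prop}

\begin{proof}
Replacing $f$ by some $f \circ g$, we assume that the intersection number $\Gamma \cdot L$, counted in $V$, is as small as possible. Choose a common model $(Y,\Delta)$ such that $f\colon Y \dashrightarrow \PP^1$ is defined at all nodes of $\Delta + L$. This is possible because $f$ has finitely many base points, infinitely near ones included. Let $Z \to Y$ be the minimal resolution of the remaining base points. On $Z$, the map $f$ is a $\PP^1$-fibration whose fiber $\Phi$ over $\infty$ lies in the boundary. Since $\Gamma \cong \A^1$, one boundary component $\Sigma$ is a section and all others lie in fibers.

Suppose first that $Z = Y$. Then the support of $\Phi$ is a connected component of $\Delta - \Sigma$. So it is a subchain containing an end of $\Delta$, say the left one. Of the two subchains $\Phi$ and $\{y = \infty\}$, one contains the other. Hence a general fiber of one of $f$, $y$ misses a fiber of the other. It follows that $f$ and $y$ have the same fibers, and $f$ is an affine function of $y$.

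Now suppose that $Z \ne Y$. We show that $\Gamma \cdot L$ can be lowered. By minimality of the resolution, $\Sigma$ is the only $(-1)$-curve contracted by $Z \to Y$. So $f$ has a single base point $q \in Y$, and $q$ is the point at infinity of $\Gamma$. Write $\Delta = \Delta' + E + \Delta''$, where $E$ is the component through $q$, and $\Delta'$, $\Delta''$ are the subchains to its left and right. On $Z$ the chain $\Delta$ is still connected, it does not contain $\Sigma$, and it contains a pole of $f$. Therefore it lies in $\Phi$.

\medskip
\noindent\textbf{Claim 1:} One of $\Delta'$, $\Delta''$ is empty or contracts to a smooth point.

\smallskip
Contract $(-1)$-curves in $\Delta'$ and $\Delta''$ as long as possible, and assume that neither chain disappears. Then no component of the resulting fiber, except perhaps $E$, is a $(-1)$-curve. But $E$ meets both chains, and it also meets a curve over $q$, which is either $\Sigma$ or a third component of the fiber. This contradicts Lemma \ref{Fiber}.

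\medskip
After exchanging $X$ and $X^\vee$ if necessary, we assume that Claim 1 holds for $\Delta'$.

\medskip
\noindent\textbf{Claim 2:} The function $y$ has a simple pole along $E$.

\smallskip
The subchain $\{y = \infty\}$ of $\Delta \subseteq Y$ contains the left end and is not negative definite. So it contains $\Delta' + E$. After the contraction of $\Delta'$, the section $L$ of $y$ meets this fiber in a point of $E$. Hence $E$ has multiplicity one.

\medskip
Let $k = -\ord_E(x)$. The zeros and poles of $x$ and $y$ lie on $\Delta + L$ and on the feathers of $X$. Of these curves only $E$ passes through $q$, since $q$ is not a node and $y(q) = \infty$. So $x/y^k$ is a unit at $q$, with some value $c \in \CC^*$. For the restrictions to $\Gamma \cong \A^1$, which are polynomials, this gives
$$\deg x|_\Gamma = k \deg y|_\Gamma \qquad \text{and} \qquad \deg (x - cy^k)|_\Gamma < \deg x|_\Gamma.$$
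The polynomial $y|_\Gamma$ is not constant, and $x$ vanishes at its zeros by \eqref{Divisors}. Thus $k \ge 1$, and $u(x,y) = (x - cy^k, y)$ belongs to $U$. Again by \eqref{Divisors},
$$\deg x|_\Gamma = \Gamma \cdot L + \sum a_i\, \Gamma \cdot F_{i,\alpha}.$$
Replacing $\Gamma$ by $u(\Gamma)$ lowers the left side. It does not change the last sum, because $u$ preserves each feather. So $u(\Gamma) \cdot L < \Gamma \cdot L$, a contradiction.
\end{proof}

Let $H$ be the set of automorphisms of $V$ which extend to an isomorphism of $X$ onto $X$ or onto $X^\vee$. The reversion involves no choices and is its own inverse. Hence an element of $H$ either preserves both completions or exchanges them, and $H$ is a group.

\begin{cor}\label{Generation}
$\Aut(V) = N \cdot H$.
\end{cor}

\begin{proof}
Let $\varphi \in \Aut(V)$. We apply Proposition \ref{Reduction} to $y \circ \varphi^{-1}$ and replace $\varphi$ by $g^{-1}\varphi$. Then $y' \circ \varphi$ is an affine function of $y$, where $(X',x',y')$ is either $(X,x,y)$ or $(X^\vee,x^\vee,y^\vee)$. By \eqref{Divisors}, the only non-reduced fiber of $y$ or $y'$ on $V$ lies over $0$. So $\varphi$ maps the feathers of $X$ onto those of $X'$, and
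$$y' \circ \varphi = \mu y, \qquad x' \circ \varphi = \lambda y^kx + R(y), \qquad \lambda, \mu \in \CC^*, \ k \in \ZZ, \ R \in \CC[y^{\pm 1}].$$
Let $v$ be the order along some feather of $X$, scaled so that $v(y) = 1$. By \eqref{Divisors}, both $v(x)$ and $v(x' \circ \varphi)$ lie strictly between $0$ and $1$, whereas $v(R) \in \ZZ \cup \{\infty\}$. Hence $v(x' \circ \varphi) = \min\{k + v(x), v(R)\}$, which forces $k = 0$ and $R \in y\CC[y]$. Composing $\varphi$ on the left with an element of $U$ or $U^\vee$, we achieve $R = 0$.

Now $\varphi$ induces an isomorphism of the two quadrics. The points blown up in $X \to \PP^1 \times \PP^1$ are exactly the successive centers of the feathers, because over each of them lies a $(-1)$-curve of $X$, and such a curve is a feather. The same holds for $X'$. So the isomorphism lifts to $X \to X'$.
\end{proof}

\subsection{Invariant subsets and the big orbit}

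We recall the notation of \cite{Ko1}, \S 3.2. The \emph{exceptional components} of $D$ are the inner components of the longest chain of type $[[0,0,-2,\dots,-2,-1,-(m+1)]]$ through which $X \to \PP^1 \times \PP^1$ factors. They arise by repeatedly blowing up the node on $C_n$, so they are the inner components with $b_i = 1$. Let $\ED$ be the set of their indices, and let $\EV = \{i^\vee \mid i \in \mathfrak E_{D^\vee}\}$. By Lemma \ref{Matching} (2), within $\{3,\dots,n-1\}$ we have
$$\ED = \{i \mid b_i = 1\}, \qquad \EV = \{i \mid a_i = 1\}, \qquad I := \{i \mid i \notin \ED \cup \EV\} = \{i \mid a_i, b_i \ge 2\}.$$
Let $G(A_i) = \{c \in \CC^* \mid cA_i = A_i\}$, and let $B_{i,1}, B_{i,2}, \dots$ be its orbits in $A_i$.

\begin{df}
The pair $(X,D)$ is \emph{symmetric} if for all $i$ we have $w_i = w_{i^\vee}$ and $A_{i^\vee} = \gamma_iA_i$ with some $\gamma_i \in \CC^*$.
\end{df}

This is the condition written $Q(X,D) = Q(X^\vee,D^\vee)$ in \cite{Ko1}, where equality of the weights is understood (compare Example 3.14 there). In the symmetric case the self-intersections of $C_2, \dots, C_n$ on $T$ form a palindrome, so $(a_{i^\vee},b_{i^\vee}) = (b_i,a_i)$. As $a_i$ and $b_i$ are coprime, $i \mapsto i^\vee$ then acts on $I$ without fixed points. For $i \in I$ we put
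$$O_{i,j} = \begin{cases} \{p_{i,\alpha} \mid \alpha \in B_{i,j}\} & \text{if } (X,D) \text{ is not symmetric},\\ \{p_{i,\alpha},\ p_{i^\vee,\gamma_i\alpha} \mid \alpha \in B_{i,j}\} & \text{if } (X,D) \text{ is symmetric and } i < i^\vee, \end{cases}$$
and we let $O_0 = V \setminus \bigcup O_{i,j}$. Finally, we introduce the set
$$S = \Bigl(\bigcup_{b_i \ge 2,\ \alpha \in A_i} F_{i,\alpha}\Bigr) \cap \Bigl(\bigcup_{a_j \ge 2,\ \beta \in A_j} F^\vee_{j,\beta}\Bigr) \subseteq V.$$

Assertions (1)--(4) below are those of \cite{Ko1}, Theorem 3.11, with (2) corrected as explained in the introduction.

\begin{thm}\label{Main}
Let $V$ be as in $(*)$. Then $S$ is finite, the big orbit of $\Aut(V)$ is $O = V \setminus S$, and the other orbits are the $H$-orbits in $S$. Moreover:
\begin{itemize}
\item[(1)] The sets $O_0$ and $O_{i,j}$ are invariant under $\Aut(V)$, and $O \subseteq O_0$.
\item[(2)] If $i \in \ED$, then $F_{i,\alpha} \cap V \subseteq O$. If $i \in \EV$, then $F^\vee_{i,\alpha} \cap V \subseteq O$. In both cases $p_{i,\alpha} \in O$.
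\item[(3)] If $(X,D)$ is not symmetric, $i \in I$ and $G(A_i) = \{1\}$, then every $p_{i,\alpha}$ is a fixed point of $\Aut(V)$.
\item[(4)] If $A_i \ne \emptyset$ for only one $i$, then $O_0$ and the $O_{i,j}$ are the orbits of $\Aut(V)$, and there are no fixed points besides those in (3).
\end{itemize}
\end{thm}

In view of Corollary \ref{Generation}, it suffices to know how $N$ and $H$ act.

\begin{lemma}\label{ActionN}
The set $S$ is finite. The group $N$ fixes it pointwise and is transitive on $V \setminus S$.
\end{lemma}

\begin{proof}
By Lemmas \ref{Triangular} and \ref{Matching}, the two unions defining $S$ are the fixed loci $V^U$ and $V^{U^\vee}$. They have no common component by Lemma \ref{NoCommonCurve}. Every $U$-orbit outside $V^U$ is an affine line on which $y$ is constant. By the same lemma $y^\vee$ is not constant on it, so it meets the $U^\vee$-orbit $\{y^\vee = 1\}$. Thus $V \setminus V^U$ lies in a single $N$-orbit, and likewise $V \setminus V^{U^\vee}$. These two open sets intersect, and their union is $V \setminus S$.
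\end{proof}

\begin{lemma}\label{ActionH}
Every $h \in H$ preserves $S$. If $h$ preserves $X$, then $h(p_{i,\alpha}) = p_{i,c_i\alpha}$ with some $c_i \in G(A_i)$. Otherwise $(X,D)$ is symmetric, and $h(p_{i,\alpha}) = p_{i^\vee,c_i\alpha}$ with some $c_i \in \gamma_iG(A_i)$.
\end{lemma}

\begin{proof}
An isomorphism of standard completions respects the numbering of the boundary, the feathers and the exceptional components. So $h$ preserves or exchanges the two unions defining $S$.

Suppose that $h$ exchanges $X$ and $X^\vee$. It maps $C_i$ onto $C_i^\vee$, so $w_i = w_{i^\vee}$. For $3 \le i \le n-1$ we use the coordinates $\psi_i$ and $\psi_{i^\vee}$ on these curves. In them $h$ fixes $0$ and $\infty$, so it is the multiplication by some $c_i$. Therefore $c_iA_i = A_{i^\vee}$ and $h(F_{i,\alpha}) = F^\vee_{i^\vee,c_i\alpha}$. The curve $h(F^\vee_{i,\alpha})$ is a feather attached to $C_{i^\vee}$ which meets $F^\vee_{i^\vee,c_i\alpha}$. By Lemma \ref{Matching} (1) it is $F_{i^\vee,c_i\alpha}$, and so $h(p_{i,\alpha}) = p_{i^\vee,c_i\alpha}$. If $h$ preserves both completions, the same argument applies to $h\colon C_i \to C_i$.
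\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The description of the orbits follows from Corollary \ref{Generation} and the last two lemmas. Each $O_{i,j}$ lies in $S$, so $N$ fixes it pointwise, and $H$ preserves it by Lemma \ref{ActionH}. This gives (1). In the situation of (3) the sets $O_{i,j}$ are single points, so (3) is a special case. Since the feathers of one completion are pairwise disjoint, the curves in (2) miss $S$. This proves (2).

For (4), let $i$ be the index with $A_i \ne \emptyset$. If $i \notin I$, then $S = \emptyset$ and $O = O_0 = V$. Let $i \in I$. Then $(X,D)$ is not symmetric, for otherwise we would have $i = i^\vee$. By Lemma \ref{Matching} (1), $S = \{p_{i,\alpha} \mid \alpha \in A_i\}$, so $O = O_0$. Given $c \in G(A_i)$, choose $\lambda$ with $\lambda^{m_i} = c$. By \eqref{Chart}, the automorphism $(x,y) \mapsto (\lambda x, y)$ of $T$ acts on $C_i$ as the multiplication by $c$. It lifts to $X$ and sends $p_{i,\alpha}$ to $p_{i,c\alpha}$. Hence each $O_{i,j}$ is an orbit. It has $|G(A_i)|$ elements, which gives the assertion on fixed points.
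\end{proof}

\begin{ex}[\cite{Ko1}, Example 3.14]
Take the pairs $(0,1)$, $(1,1)$, $(3,2)$, $(2,1)$, $(1,0)$ and one feather, attached to $C_4$. Then $D$ has type $[[0,0,-2,-3,-2,-2,-3]]$ and $4 \in I$. So $\Aut(V)$ has two orbits, one of which is a point.
\end{ex}

\section{Remarks on non-matching feathers}

In \cite{Ko1}, Theorem 3.11 (2), and again in \cite{Ko2}, Theorem 1.2 (2), it is asserted that $F_{i,\alpha} \cap V \subseteq O$ for all $i \in \ED \cup \EV$. The exact condition is as follows.

\begin{prop}\label{Crossing}
The curves $F_{i,\alpha}$ and $F^\vee_{j,\beta}$ meet in $V$ if and only if $i < j$ or $(i,\alpha) = (j,\beta)$. Consequently, $F_{i,\alpha} \cap V \subseteq O$ if and only if $i \in \ED$ or every $j \ge i$ with $A_j \ne \emptyset$ belongs to $\EV$.
\end{prop}

\begin{proof}
The case $i = j$ is Lemma \ref{Matching} (1). If $i > j$, then on $W_j$ the curve $F_{i,\alpha}$ misses $C_{j-1}$ and meets $C_i \subseteq \psi_j^{-1}(0)$. So it lies in $\psi_j^{-1}(0)$ and misses $F^\vee_{j,\beta}$.

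Let $i < j$. The point at infinity of the line $F_{i,\alpha} \cap V$ lies on $C_i^\circ$ in $X$. By Lemma \ref{NoCommonCurve} it lies on $C_0^\vee$ in $X^\vee$. By \eqref{Opens}, in $W_j$ it therefore lies on $C_{j-1} \cup \dots \cup C_n$ but not on $C_j \cup \dots \cup C_n$, that is, on $\psi_j^{-1}(\infty)$. So $\psi_j$ is a non-constant polynomial on this line and takes the value $\beta$. As $F_{i,\alpha}$ misses $F_{j,\beta}$, it meets $F^\vee_{j,\beta}$. The last assertion now follows from $O = V \setminus S$.
\end{proof}

In particular, the original wording is correct when all feathers are attached to one component. In general it is not.

\begin{ex}\label{Counterexample}
Take the pairs $(0,1)$, $(1,2)$, $(1,1)$, $(2,1)$, $(1,0)$ and one feather $F_i$ on each of $C_3, C_4, C_5$. This is the surface of type $[[0,0,-3,-2,-4,-2,-3]]$ displayed after Definition 3.9 in \cite{Ko1}. Here $\ED = \{4,5\}$ and $\EV = \{3,4\}$, so $O_0 = V$. However, $V \setminus O = S = F_3 \cap F_5^\vee$ is not empty, by Proposition \ref{Crossing}. Thus $F_3 \cap V \not\subseteq O$ although $3 \in \EV$, and $\Aut(V)$ is not transitive although there are no sets $O_{i,j}$.
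\end{ex}

\end{document}
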